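\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ker}{Ker}

\title[Non-finitely generated automorphism groups]
{An elementary construction of a surface with discrete and
non-finitely generated automorphism group}
\author{Claude}
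\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso showed that an algebraically closed field of odd characteristic
carries a blow-up of a K3 surface with non-finitely generated automorphism
group exactly when it is not algebraic over its prime field. We give a
shorter proof. The example is obtained from a hypersurface of degree
$(2,2,2)$ in $(\P^1)^3$, and the failure of finite generation is read off
from one Taylor coefficient at one point. The construction needs no
information about the full automorphism group of the K3 surface, and it
also works in characteristics $0$ and $2$.
\end{abstract}

\maketitle

\section{Introduction}

Two kinds of base field occur in this paper. We write $k_0$ for an algebraic
closure of $\F_p$, where $p$ is an odd prime. We write $k$ for an
algebraically closed field, of any characteristic, that is not algebraic over
a finite field. We fix an element $t \in k$ as follows: $t$ is transcendental
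over the prime field if the characteristic is positive, and $t=2$ if it is
zero.

If $V$ is a projective variety over a field $K$, then $\Aut(V/K)$, or simply
$\Aut(V)$, is its group of $K$-automorphisms, and $V_L$ is its base change to
an extension $L$ of $K$. For smooth $V$, we call $\Aut(V)$ \emph{discrete} if
$H^0(V,T_V)=0$.

Our purpose is to give a simple proof of the following two statements. In odd
characteristic they are due to Oguiso
\cite[Theorem 1.1, Corollary 1.2]{Og20}.

\begin{theorem}\label{main}
\begin{enumerate}
\item If a smooth projective surface $Y$ over $k_0$ is birational to a K3
surface, then $\Aut(Y_L/L)$ is finitely generated for every field
$L \supset k_0$.
\item Over $k$, some smooth projective surface $Y$ birational to a K3 surface
has a discrete automorphism group that is not finitely generated.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In each dimension $d \ge 2$, some smooth projective variety over $k$ has a
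discrete automorphism group that is not finitely generated.
\end{corollary}

\begin{remark}\label{standard}
We use the following standard facts. Here $X$ is a K3 surface over an
algebraically closed field $K$, and $Y$ is a smooth projective surface
birational to $X$.
\begin{enumerate}
\item By the uniqueness of minimal models \cite[Theorem 10.21]{Ba01}, we have
$\Bir(X)=\Aut(X)$, and there is a birational morphism $\pi : Y \to X$. Hence
$\pi$ identifies $\Aut(Y)$ with a subgroup of $\Aut(X)$. In particular,
$\Aut(Y)$ permutes the curves contracted by $\pi$.
\item One has $H^0(X,T_X)=0$; in positive characteristic this is
\cite[Theorem 7]{RS76}. A vector field on $Y$ gives one on the complement of
a finite subset of $X$, and this extends to $X$. So $\Aut(Y)$ is discrete.
The automorphism group scheme of $Y$ is locally of finite type \cite{Gr61},
with tangent space $H^0(Y,T_Y)=0$, so it is a disjoint union of copies of
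$\operatorname{Spec} K$. Therefore $\Aut(Y_L/L)=\Aut(Y/K)$ for every field
$L \supset K$.
\item Finite generation passes in both directions between a group and a
subgroup of finite index (Schreier; see \cite[Page 181, Corollary 1]{Su82}).
\end{enumerate}
\end{remark}

The first projective variety with discrete and non-finitely generated
automorphism group was a sixfold found by Lesieutre \cite{Le18}. His idea,
which we keep, is to use automorphisms that act on a rational curve $C$ by
$x \mapsto tx$ and $x \mapsto x+1$. The translations in the group generated
by these two maps do not form a finitely generated group. Dinh and Oguiso
\cite{DO19} obtained a complex surface by placing $C$ on a Kummer surface and
blowing up points infinitely near to $P=\infty \in C$. We borrow this use of
infinitely near points as well. Oguiso \cite{Og20} carried their construction
over to odd characteristic. Kummer surfaces of the same kind underlie the
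later examples birational to Enriques surfaces \cite{KO19}, \cite{Wa19} and
the recent complex rational example \cite{DOYZ26}. We know of no earlier
surface example in characteristic $2$.

On the side of finite generation, the basic result is the following theorem
of Lieblich and Maulik \cite[Theorem 6.1]{LM18}.

\begin{theorem}\label{LM}
Over an algebraically closed field of characteristic $p \ge 3$, every K3
surface has a finitely generated automorphism group.
\end{theorem}

Theorem \ref{main} (1) extends this to non-minimal surfaces. Like
\cite{Og20}, we take Theorem \ref{LM} as known and descend a set of
generators to a finite field. We then conclude by looking at the orbit of one
finite subscheme, which replaces the auxiliary tower of blow-ups in
\cite{Og20}. Theorem \ref{LM} is not used anywhere else.

The main simplification concerns Theorem \ref{main} (2). The proof in
\cite{Og20} has three substantial ingredients, and we need none of them.
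\begin{enumerate}
\item[(a)] \emph{Every automorphism fixing $P$ preserves $C$.} This is
deduced from the centrality of an involution of the Kummer surface. We use
only the action on a subscheme of $C$ of length $4$, whose invariance is
forced by the blow-ups. Its quadratic Taylor coefficient is an additive
character. (A related homomorphism, given by leading jets along a pointwise
fixed curve, appears in \cite[Section 3]{DOYZ26}.)
\item[(b)] \emph{The automorphism group acts on the global $2$-forms through
a finite group.} This theorem of Jang is proved by lifting to characteristic
zero, and it serves to control the eigenvalues $\lambda,\mu$ of the
differential at $P$. Our blow-ups impose $\mu=\lambda^2=\lambda^3$, which
gives $\lambda=\mu=1$ directly.
\item[(c)] \emph{The two automorphisms exist.} They are obtained from two
genus one fibrations and N\'eron's description of the singular fibers. Ours
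are products of the three classical involutions of a surface of degree
$(2,2,2)$, often called a Wehler surface (see \cite[Section 3.4]{CO15}).
Their action on $C$ can be seen in the equation of the surface.
\end{enumerate}
The price is that we blow up six points, where \cite{Og20} blows up two.

Sections \ref{sec2} and \ref{sec3}, which are independent of each other,
treat the two parts of Theorem \ref{main}. Corollary \ref{cor} is derived in
Section \ref{sec4}.

\section{Proof of Theorem \ref{main} (1)}\label{sec2}

Let $\pi : Y \to X$ be a birational morphism onto a K3 surface over $k_0$.

\begin{proposition}\label{index}
The subgroup $\Aut(Y)$ has finite index in $\Aut(X)$.
\end{proposition}

\begin{proof}
Like any birational morphism of projective varieties, $\pi$ is the blow-up of
a nonzero coherent ideal $I \subset \sO_X$
\cite[Chapter II, Theorem 7.17]{Ha77}. As $X$ is a smooth surface, we can
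write $I=\sO_X(-D)\cdot I_Z$ with $D$ an effective divisor and $Z$ a finite
subscheme, say of length $n$. The invertible factor does not affect the
blow-up. So $Y$ is the blow-up of $Z$, and $\Aut(Y)$ contains the stabilizer
of $Z$ in $\Aut(X)$.

By Theorem \ref{LM}, $\Aut(X)$ has a finite set of generators, which we may
take to be closed under inversion. Choose a model $X'$ of $X$ over a finite
field $\F_q \subset k_0$ such that $Z$ and these generators are defined over
$\F_q$. Then every automorphism of $X$ is defined over $\F_q$. The orbit of
$Z$ therefore lies in $\Hilb^n(X')(\F_q)$, which is finite because the
Hilbert scheme $\Hilb^n(X')$ is projective over $\F_q$ \cite{Gr61}. Hence the
stabilizer of $Z$ has finite index.
\end{proof}

By Proposition \ref{index}, Theorem \ref{LM} and Remark \ref{standard} (3),
the group $\Aut(Y/k_0)$ is finitely generated. It equals $\Aut(Y_L/L)$ by
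Remark \ref{standard} (2), and Theorem \ref{main} (1) follows.

\section{Proof of Theorem \ref{main} (2)}\label{sec3}

We now work over $k$. We first write down a K3 surface $X$ with two
automorphisms, and then define its blow-up $Y$. The goal is Theorem
\ref{notfg}, for which the obstruction to finite generation is the following.

\begin{lemma}\label{additive}
A subgroup of $(k,+)$ containing $1-t^n$ for all $n \in \Z$ is not finitely
generated.
\end{lemma}

\begin{proof}
In positive characteristic these elements are pairwise distinct, while every
finitely generated subgroup of $(k,+)$ is finite. In characteristic zero they
generate $\Z[1/2]$, which is not contained in any finitely generated abelian
group.
\end{proof}

Let $x,y,z$ be affine coordinates on the factors of $(\P^1)^3$. We identify
$V:=H^0(\P^1\times\P^1,\sO(2,2))$ with the $9$-dimensional space of
polynomials of degree at most $2$ in each of $x$ and $y$. It contains
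\[
A:=(y-x)(y-tx), \qquad B:=(y-x)(y-x-1).
\]
For $a \in V$, let $X_a \subset (\P^1)^3$ be the divisor of degree $(2,2,2)$
with equation
\begin{equation}\label{surface}
F:=A(x,y)+a(x,y)\,z+B(x,y)\,z^2=0 .
\end{equation}

\begin{lemma}\label{smooth}
For general $a \in V$, the divisor $X_a$ is a smooth K3 surface and
$a(0,0)\ne 0$.
\end{lemma}

\begin{proof}
Suppose that $(q,z)$ is a singular point of $X_a$, where
$q \in \P^1\times\P^1$.

If $z=0$, then $a(q)=0$ and $q$ is a singular point of the curve $A=0$. If
$z=\infty$, the same holds with $B$ in place of $A$. Each of these two curves
is the union of the graphs of two distinct automorphisms of $\P^1$, so it has
finitely many singular points. A general $a$ vanishes at none of them. In
particular $a(0,0) \ne 0$.

If $z \ne 0,\infty$, then $F-z\,\partial F/\partial z=A-Bz^2$ vanishes at
$(q,z)$. So $(q,z)$ lies on the surface
\[
S:=\{A=Bz^2\} \subset \P^1\times\P^1\times(\P^1\setminus\{0,\infty\}),
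\]
which does not depend on $a$. Moreover, the section $a+z^{-1}A+zB \in V$
vanishes to order at least $2$ at $q$. As $\sO(2,2)$ is very ample, for a
fixed $(q,z)$ this confines $a$ to an affine subspace of codimension $3$ in
$V$. As $(q,z)$ runs over $S$, these subspaces sweep out a set of dimension
at most $2+6<9$.

Thus $X_a$ is smooth for general $a$. Its canonical bundle is trivial by
adjunction. The K\"unneth formula gives $H^i((\P^1)^3,\sO(-2,-2,-2))=0$ for
$i \le 2$, whence $h^0(\sO_{X_a})=1$ and $h^1(\sO_{X_a})=0$.
\end{proof}

Fix such an $a$ and put $X:=X_a$. This surface contains the smooth rational
curve
\[
C:=\{(x,x,0) \mid x \in \P^1\},
\]
on which we use $x$ as the coordinate.

\begin{proposition}\label{fg}
There are $f,g \in \Aut(X)$ that preserve $C$ and satisfy
\[
f|_C(x)=tx, \qquad g|_C(x)=x+1 .
\]
\end{proposition}

\begin{proof}
For $s \in \{x,y,z\}$, write $F=F_2s^2+F_1s+F_0$, where the $F_j$ are
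polynomials in the other two variables and $F_2 \neq 0$. The exchange of the
two roots, $s \mapsto -s-F_1/F_2$, is a birational involution $\sigma_s$ of
$X$. It is an automorphism by Remark \ref{standard} (1).

The fibers of $X$ over $z=0$ and $z=\infty$ are the curves $A=0$ and $B=0$.
The coefficients of $x^2$ and of $y^2$ in $A$ and $B$ are nonzero constants.
So on these fibers $\sigma_x$ and $\sigma_y$ exchange the roots of $A$ and of
$B$ respectively:
\begin{align*}
(x,x,0) &\overset{\sigma_y}{\longmapsto} (x,tx,0)
         \overset{\sigma_x}{\longmapsto} (tx,tx,0),\\
(x,x,\infty) &\overset{\sigma_y}{\longmapsto} (x,x+1,\infty)
         \overset{\sigma_x}{\longmapsto} (x+1,x+1,\infty).
\end{align*}
Next, $\sigma_z^*(1/z)=-B/(a+Bz)$. The numerator vanishes identically on $C$,
and the denominator does not, since $a(0,0)\ne 0$. Hence $\sigma_z$ exchanges
$(x,x,0)$ and $(x,x,\infty)$. We may therefore take
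$f:=\sigma_x\circ\sigma_y$ and $g:=\sigma_z\circ f\circ\sigma_z$.
\end{proof}

Let $P \in C$ be the point $x=\infty$, which is fixed by $f$ and $g$. Put
$u:=1/x$, and let $v$ be a local equation of $C$ at $P$. Then $u$ and $v$
generate the maximal ideal $\m$ of $\sO_{X,P}$.

\begin{definition}\label{defY}
Set $X_0:=X$ and $P_0:=P$. For $i=1,\dots,4$, let $X_i \to X_{i-1}$ be the
blow-up of $P_{i-1}$, let $E_i$ be its exceptional curve, and let
$P_i \in E_i$ be the point on the proper transform of $C$. In the usual chart
of $X_i$ around $P_i$, the coordinates are $u$ and
\[
v_i:=v/u^i .
\]
In this chart $E_i=\{u=0\}$, and $v_i$ is an affine coordinate on $E_i$
vanishing at $P_i$. For $i=2,3$, let $Q_i \in E_i$ be the point $v_i=1$.
Since $Q_i \ne P_i$, we may regard $Q_2$ and $Q_3$ as points of $X_4$. We
define $Y$ to be the blow-up of $X_4$ at $Q_2$ and $Q_3$.
\end{definition}

Let $G \subset \Aut(X)$ be the group of automorphisms fixing
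$P_0,P_1,P_2,P_3$. This means that the automorphism fixes $P_0$, its lift to
$X_1$ fixes $P_1$, and so on. Since $f$ and $g$ preserve $C$ and $P$, they
belong to $G$. Let $H \subset G$ be the subgroup that also fixes $Q_2$ and
$Q_3$.

\begin{proposition}\label{local}
\begin{enumerate}
\item $H$ is a subgroup of finite index of $\Aut(Y)$.
\item $G$ preserves the ideal $J:=(v,u^4) \subset \sO_{X,P}$.
\item $H$ contains the commutator subgroup of $G$, and each $h \in H$ acts on
$\sO_{X,P}/J=k[u]/(u^4)$ by a substitution of the form
\begin{equation}\label{taylor}
h^*u=u+c(h)\,u^2+c'(h)\,u^3, \qquad c(h),\,c'(h) \in k.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An element of $H$ fixes the centers of all six blow-ups, so it lifts to
$Y$. On the other hand, $\Aut(Y)$ permutes the six exceptional curves of
$Y \to X$ by Remark \ref{standard} (1). The kernel of this action has finite
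index. An element of the kernel descends through the six blow-ups one at a
time, fixing each center, so it lies in $H$.

(2) Let $h \in G$. The curve $h^{-1}(C)$ is smooth and passes through $P_0$,
and its proper transforms pass through $P_1,P_2,P_3$. Passing through $P_1$
means being tangent to $C$, so the curve has a formal equation
$v=b_2u^2+b_3u^3+\cdots$ at $P$. Its proper transform meets $E_2$ at
$v_2=b_2$, so $b_2=0$. The next proper transform then meets $E_3$ at
$v_3=b_3$, so $b_3=0$. As $h^*v$ is a local equation of $h^{-1}(C)$, we get
$h^*v \in J$. Since $J=(v)+\m^4$, this gives $h^*J \subset J$. The same
applies to $h^{-1}$, so $h^*J=J$.

(3) By (2), for $h \in G$ we can write
\[
h^*u=\alpha u+\beta v, \qquad h^*v=\gamma v+\delta u^4
\qquad (\alpha,\beta,\gamma,\delta \in \sO_{X,P}).
\]
The action of $G$ on $\m/\m^2$ is thus triangular. Its diagonal entries
$\lambda(h):=\alpha(P)$ and $\mu(h):=\gamma(P)$ are homomorphisms
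$G \to k^\times$. Substituting $v=u^iv_i$, we find
\[
h^*v_i=\frac{\gamma v_i+\delta u^{4-i}}{(\alpha+\beta u^{i-1}v_i)^i}
\qquad (i=2,3).
\]
Setting $u=0$ shows that $h$ acts on $E_i$ by
$v_i \mapsto \mu(h)\lambda(h)^{-i}v_i$ for $i=2,3$. Hence $h$ fixes $Q_2$ and
$Q_3$ if and only if $\mu(h)=\lambda(h)^2=\lambda(h)^3$, that is, if and only
if $\lambda(h)=\mu(h)=1$. In other words,
\[
H=\Ker\lambda \cap \Ker\mu .
\]
So $H$ contains all commutators of $G$. Finally, the linear coefficient of
$h^*u$ in $k[u]/(u^4)$ is $\lambda(h)$, which gives \eqref{taylor}.
\end{proof}

\begin{theorem}\label{notfg}
For the surface $Y$ of Definition \ref{defY}, the group $\Aut(Y)$ is not
finitely generated.
\end{theorem}

\begin{proof}
When two substitutions of the form \eqref{taylor} are composed, their
quadratic coefficients add. So $c : H \to (k,+)$ is a homomorphism. By
Proposition \ref{local} (3), the commutators
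\[
h_n:=f^n\circ g\circ f^{-n}\circ g^{-1} \qquad (n \in \Z)
\]
lie in $H$. By Proposition \ref{fg}, $h_n$ preserves $C$ and acts on it by
$x \mapsto x+t^n-1$. In the coordinate $u=1/x$, this reads
\[
u \longmapsto \frac{u}{1-(1-t^n)u}=u+(1-t^n)u^2+\cdots .
\]
Thus $c(h_n)=1-t^n$. By Lemma \ref{additive}, the quotient $c(H)$ of $H$ is
not finitely generated, so neither is $H$. The same then holds for $\Aut(Y)$,
by Proposition \ref{local} (1) and Remark \ref{standard} (3).
\end{proof}

As $Y$ is birational to the K3 surface $X$, the group $\Aut(Y)$ is discrete
by Remark \ref{standard} (2). Theorem \ref{main} (2) is proved.

\begin{remark}
The proof of Theorem \ref{notfg} uses only the equality $\Bir(X)=\Aut(X)$ and
the conclusion of Proposition \ref{fg}. It therefore applies to every smooth
minimal projective surface of non-negative Kodaira dimension with two
automorphisms acting on a smooth rational curve by $x \mapsto tx$ and
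$x \mapsto x+1$.
\end{remark}

\section{Proof of Corollary \ref{cor}}\label{sec4}

The case $d=2$ is Theorem \ref{main} (2). For $d \ge 3$ we use a shortened
form of the product argument in \cite[Section 4]{Og20}.

\begin{theorem}
Let $d \ge 3$, let $Y$ be as in Definition \ref{defY}, and let
$W:=\Gamma^{d-2}$, where $\Gamma$ is a smooth projective curve of genus at
least $2$ over $k$. Then $\Aut(Y\times W)$ is discrete and not finitely
generated.
\end{theorem}

\begin{proof}
Neither $Y$ nor $\Gamma$ has a nonzero global vector field, so
$\Aut(Y\times W)$ is discrete by the K\"unneth formula. Since
$h^0(Y,3K_Y)=1$ and $3K_W$ is very ample, the tricanonical map of $Y\times W$
is, as a rational map, the projection to $W$. Hence each automorphism of
$Y \times W$ has the form
\[
(y,w) \mapsto (\varphi_w(y),\psi(w)),
\qquad \varphi_w \in \Aut(Y),\quad \psi \in \Aut(W).
\]
The morphism $w \mapsto \varphi_w$ from the variety $W$ to the automorphism
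scheme of $Y$ is constant by Remark \ref{standard} (2). So
$\Aut(Y\times W)=\Aut(Y)\times\Aut(W)$. This group surjects onto $\Aut(Y)$,
and we conclude by Theorem \ref{notfg}.
\end{proof}

\end{document}
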